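\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Sums of two squares in quasianalytic classes]{Sums of two squares in quasianalytic classes on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Hilbert's seventeenth problem in two variables, with the optimal number of squares, for every quasianalytic Denjoy-Carleman class that is stable under derivation. The first part of the paper shows that a nonnegative germ is a sum of two squares of quotients of germs of the class, whether or not the local ring is noetherian. It also shows that denominators cannot be avoided in general: in a suitable class, there is a nonnegative germ which is not a sum of any number of squares. In the second part, we extend the two squares theorem to functions defined on the whole plane.
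\end{abstract}

\maketitle

\section*{Introduction}

For real-analytic functions of two variables, Hilbert's seventeenth problem has a very simple answer, due to Bochnak and Risler.

\begin{thm}[\cite{BR}]\label{classic}
A nonnegative real-analytic germ at the origin in $\R^2$ is a sum of two squares of real-analytic germs. The same statement holds for real-analytic functions on $\R^2$.
\end{thm}

The local proof writes the germ as $g^2h$, where $h$ is a product of pairs of complex conjugate factors. This argument is not available in a quasianalytic Denjoy-Carleman local ring $\E_2(M)$ (definitions are recalled in Section \ref{seq}). The real algebra of these classes was investigated by Pieroni \cite{Pi}, who considered the Artin-Lang property and the qualitative form of Hilbert's problem in dimension two; see also \cite{ABF, ABN}. We know of no earlier bound for the number of squares which applies to a general class. The obstacle is a real one. Belotto da Silva and Kiro \cite{BK} have recently proved that $\E_2(M)$ is noetherian for certain sequences $M$, but that for others it is not, and that a smooth quotient of an element of $\E_2(M)$ by a polynomial may then leave the class. One therefore cannot expect to remove the square factor $g^2$, nor to rely on Artin approximation.

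In Section \ref{local}, we show that two squares are nevertheless enough, provided denominators are allowed. For every quasianalytic class stable under derivation, a nonnegative germ $f$ satisfies an identity $d^2f=a^2+b^2$ in $\E_2(M)$, where $d$ vanishes only on the zero set of $f$ and the quotients $a/d$, $b/d$ are smooth. This is Theorem \ref{main}. The proof starts from a formal or smooth factorization and corrects it by solving a $\db$-equation. To deal with a real branch $g=0$ of multiplicity $m$, we use the fact that its real points cut the complex branch into two halves. We construct a function $a+ib$ which behaves like $f$ along one half and like $g^m$ along the other, so that no division of $f$ has to be performed in the class. We then prove in Theorem \ref{counter} that the denominator is necessary for some classes, even if arbitrarily many squares are allowed.

Section \ref{global} is devoted to functions on $\R^2$. After solving the Cousin problems in the class, we obtain in Theorem \ref{main2} the global version of the two squares theorem. All our results concern dimension two. We do not settle Hilbert's problem in three or more variables, and we explain at the end of the paper where the method stops.

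\section{The Local Case}\label{local}

\subsection{Sequences and classes}\label{seq}
We consider nondecreasing, logarithmically convex sequences $M=(M_j)_{j\geq0}$ with $M_0=1$, and we always assume that for some constant $D$,
\begin{equation}\label{der}
M_{j+1}\leq D^{j+1}M_j\quad\text{for all } j\geq 0.
\end{equation}
A smooth function $f$ on an open subset of $\R^n$ is \emph{of class $C^M$} if every compact subset carries an estimate $|D^Jf|\leq C^{j+1}j!M_j$ for all multi-indices $J$, where $j$ denotes the length of $J$. We write $\E_n(M)$ for the local ring of real-valued germs of class $C^M$ at the origin. The class is stable under derivation, composition, implicit functions and division by a coordinate. In particular, if $\mx$ is the maximal ideal of $\E_n(M)$, then $\mx^k$ is generated by the monomials of degree $k$ and consists of the germs of order at least $k$. The class is \emph{quasianalytic} when
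\begin{equation}\label{qa}
\sum_{j\geq1}\frac{M_{j-1}}{jM_j}=\infty,
\end{equation}
and a germ is then determined by its Taylor series. These facts can be found in \cite{BM, Th2}.

Put $h_M(t)=\inf_{j\geq0}t^jM_j$ for $t>0$ and $h_M(0)=0$. This function is nondecreasing and vanishes to infinite order at $0$. From \eqref{der} we get
\begin{equation}\label{absorb}
h_M(t)\leq Dt\,h_M(Dt),
\end{equation}
so that negative powers of $t$ in front of $h_M(t)$ can be absorbed by a dilation.

\subsection{Notation}
The Taylor series of a germ $f$ at the origin is $\widehat f$, and $S\sim S'$ means that two formal series differ by a unit factor. Points of $\R^2$ are written $(x,y)$ and points of $\C^2$ are written $z=(z_1,z_2)$. For a function $\Phi$ of $z$, we put $\Phi^*(z)=\overline{\Phi(\bar z)}$. This involution acts on $(0,q)$-forms through their coefficients, and it commutes with $\db$.

Let $K$ be either $\{0\}$ or $\R^2$, let $\delta(z)$ be the distance from $z$ to $K$, and let $B$ be a small ball centered at the origin of $\C^2$. A smooth function on an open subset of $B\setminus K$ is \emph{moderate} if each of its derivatives is $O(\delta^{-k})$ for some $k$. It is \emph{flat} if each of its derivatives is $O(\delta^k)$ for every $k$. The flat functions on $B\setminus K$ are the smooth functions on $B$ which vanish to infinite order on $K$, up to shrinking $B$.

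A smooth function or form is \emph{negligible} if each of its derivatives is bounded by $Ch_M(C|\im z|)$, with a constant $C$ depending on the derivative. On a neighborhood of the whole of $\R^2$, this is only required locally. Since $\delta(z)\geq|\im z|$, it follows from \eqref{absorb} that the product of a moderate function and a negligible one is negligible. A smooth function $F$ is \emph{almost holomorphic} if $\db F$ is negligible.

We shall often use the following remark. If the Taylor series of smooth germs $\varphi_1,\dots,\varphi_l$ generate an ideal containing a power of the maximal ideal of $\C[[x,y]]$, then
\begin{equation}\label{lower}
|\varphi_1|+\dots+|\varphi_l|\geq c|z|^k
\end{equation}
near the origin, for some $c>0$ and some $k$. Indeed, the $k$-th powers of the coordinates are smooth combinations of the $\varphi_i$, up to flat germs. This applies to germs on $\R^2$, and to germs on $\C^2$ whose Taylor series do not involve $\bar z$. It applies in particular to two germs with coprime Taylor series.

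\subsection{Almost holomorphic functions}
Condition \eqref{qa} is not used in this subsection. We begin with an estimate in one variable.

\begin{lem}\label{taylor}
Let $p\geq1$ be an integer and let $\varphi$ be smooth on the disc $|t|\leq r$ of $\C$, with $|\varphi|\leq C_0$ and $|\db\varphi(t)|\leq C_0h_M(C_0|t|^p)$. Then the Taylor series of $\varphi$ at $0$ has the form $\sum c_jt^j$, and
\[
\Big|\varphi(t)-\sum_{j<pk}c_jt^j\Big|\leq C^{k+1}|t|^{pk}M_k\quad\text{for } k\geq0,\ |t|\leq r/2,
\]
where $C$ depends only on $C_0$, $r$ and $p$.
\end{lem}

\begin{proof}
In the Cauchy-Pompeiu formula, write
\[
\frac1{s-t}=\sum_{j<pk}\frac{t^j}{s^{j+1}}+\frac{t^{pk}}{s^{pk}(s-t)}.
\]
The sum gives a polynomial whose coefficients do not depend on $k$. The last term contributes at most $C^{k+1}|t|^{pk}M_k$, because $|\db\varphi(s)|\leq C_0^{k+1}|s|^{pk}M_k$ and $M_k\geq1$. As $k$ is arbitrary, the coefficients are the Taylor coefficients of $\varphi$.
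\end{proof}

The next statement is a smooth version of Dyn'kin's theorem \cite{Dy}. That theorem says that a germ is of class $C^M$ if and only if it has a $C^1$ extension $G$ to a complex neighborhood such that $|\db G|\leq Ch_M(C|\im z|)$.

\begin{prop}\label{dynkin}
The complex-valued germs of class $C^M$ are the restrictions to $\R^2$ of the almost holomorphic germs. An almost holomorphic germ which vanishes on $\R^2$ is negligible.
\end{prop}

\begin{proof}
For the first assertion, we only have to regularize the extension $G$. Let $\kappa$ be a smooth radial function supported in the unit ball of $\C^2$, with integral $1$, and let $G_k$ be the convolution of $G$ with $2^{4k}\kappa(2^kz)$. The difference $2^4\kappa(2z)-\kappa(z)$ is radial with integral zero, hence it is the Laplacian of a smooth function supported in the unit ball. Therefore $G_{k+1}-G_k$, like $\db G_k$, is obtained by convolution from $\db G$. By \eqref{absorb}, each derivative of $G_{k+1}-G_k$ and of $\db G_k$ is $O(h_M(C2^{-k}))$ on the set $|\im z|\leq2^{1-k}$.

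Choose a smooth function $\chi(\eta)$ equal to $1$ for $|\eta|\leq1$ and to $0$ for $|\eta|\geq2$, and for $k_0$ large put
\[
F=G_{k_0}+\sum_{k\geq k_0}\chi(2^k\im z)(G_{k+1}-G_k).
\]
The series converges in $C^\infty$, and $F=G$ on $\R^2$. For $2^{-k}<|\im z|\leq2^{1-k}$ we have $F=G_k+\chi(2^k\im z)(G_{k+1}-G_k)$. Thus $\db F$ is negligible.

If an almost holomorphic germ vanishes on $\R^2$, it vanishes there to infinite order. Each of its derivatives $\Phi$ is then almost holomorphic and zero on $\R^2$. Apply Lemma \ref{taylor}, with $p=1$, to $t\mapsto\Phi(\xi+t\eta)$, where $\xi,\eta$ are real and $|\eta|=1$. Taking the infimum over $k$, we get $|\Phi(z)|\leq Ch_M(C|\im z|)$.
\end{proof}

For a real-valued germ, we always replace the extension $F$ by $(F+F^*)/2$, so that $F^*=F$.

\begin{prop}\label{dbar}
Let $\omega$ be a smooth $(0,1)$-form near the origin of $\C^2$ such that $\db\omega$ is negligible. Then there is a smooth germ $v$ such that $\db v-\omega$ is negligible.
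\end{prop}

\begin{proof}
Let $\alpha$ be a negligible function with compact support. Using a partition of unity homogeneous of degree $0$ in $\im z$, write $\alpha=\alpha_1+\alpha_2$, where $\alpha_j$ is negligible and $|\im z|\leq3|\im z_j|$ on its support. Let $\beta_1$ be the Cauchy transform of $\alpha_1$ in the variable $z_2$, and let $\beta_2$ be the Cauchy transform of $\alpha_2$ in the variable $z_1$. These transforms commute with derivatives, and the one defining $\beta_j$ leaves $z_j$ fixed. Hence each derivative of $\beta_j$ is bounded by $Ch_M(C|\im z_j|)$. The form
\begin{equation}\label{eta}
\theta=\beta_2\,d\bar z_2-\beta_1\,d\bar z_1
\end{equation}
is therefore negligible, and $\db\theta=\alpha\,d\bar z_1\wedge d\bar z_2$. Choosing $\alpha$ so that $\db\theta=\db\omega$ near the origin, we conclude by applying the Dolbeault lemma to $\omega-\theta$.
\end{proof}

\subsection{Lifting factorizations}
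The following construction is our main tool. As in Oka's approach to the second Cousin problem, we first produce smooth factors and then correct them by an exponential.

\begin{prop}\label{split}
Let $K$ be $\{0\}$ or $\R^2$. Let $F=F^*$ and $P=P^*$ be almost holomorphic germs, and let $Q_1,Q_2$ be smooth germs on $\C^2$ such that $\db Q_1$, $\db Q_2$ and $F-PQ_1Q_2$ are flat on $K$. Assume that there are a moderate function $\lambda:B\setminus K\to[0,1]$ and constants $c,k>0$ with
\begin{equation}\label{hyp}
\begin{gathered}
|Q_1|\geq c\delta^k\text{ on }\supp(1-\lambda),\qquad |Q_2|\geq c\delta^k\text{ on }\supp\lambda,\\
|P|\geq c\delta^k\text{ on }\supp\big(\lambda(1-\lambda)\big).
\end{gathered}
\end{equation}
Then there are almost holomorphic germs $A_1,A_2$ and a smooth germ $v$ such that $A_1A_2=PF$, and such that $A_1-e^{-v}PQ_1$ and $A_2-e^vPQ_2$ are flat on $K$. Moreover:
\begin{itemize}
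\item[(i)] if $Q_1^*=Q_1$, $Q_2^*=Q_2$ and $\lambda^*=\lambda$, one can take $A_1^*=A_1$ and $A_2^*=A_2$;
\item[(ii)] if $Q_1^*=Q_2$ and $\lambda^*=1-\lambda$, one can take $A_1^*=A_2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_0$ and $V_1$ be the interiors of the sets $\{\lambda=0\}$ and $\{\lambda=1\}$, and let $W$ be the subset of $B\setminus K$ where $|P|$, $|Q_1|$ and $|Q_2|$ all exceed $c\delta^k/2$. By \eqref{hyp}, these three open sets cover $B\setminus K$. On $W$, the function $F/(PQ_1Q_2)-1$ is flat. After shrinking $B$, the principal logarithm
\[
L=\log\frac{F}{PQ_1Q_2}
\]
is therefore defined and flat on $W$, and $1/F$ is moderate there. Define
\[
(B_1,B_2)=
\begin{cases}
(PQ_1e^{\lambda L},\ PQ_2e^{(1-\lambda)L})&\text{on } W,\\
(F/Q_2,\ PQ_2)&\text{on } V_1,\\
(PQ_1,\ F/Q_1)&\text{on } V_0.
\end{cases}
\]
The formulas agree on the overlaps. The differences $B_j-PQ_j$ are flat, so the $B_j$ extend smoothly across $K$, and $B_1B_2=PF$.

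Next, put
\[
\omega=(1-\lambda)\frac{\db Q_1}{Q_1}-\lambda\frac{\db Q_2}{Q_2}+L\,\db\lambda,
\]
where a term is omitted on $V_0$ or $V_1$ when the factor involving $\lambda$ vanishes. This form is flat, hence it also extends smoothly across $K$. Direct computation gives
\[
\db B_1-B_1\omega=
\begin{cases}
B_1\big((1-\lambda)\,\db P/P+\lambda\,\db F/F\big)&\text{on } W,\\
\db F/Q_2&\text{on } V_1,\\
Q_1\,\db P&\text{on } V_0.
\end{cases}
\]
Thus $\db B_1-B_1\omega$ is negligible. Replacing $(Q_1,Q_2,\lambda)$ by $(Q_2,Q_1,1-\lambda)$ exchanges $B_1$ and $B_2$ and changes the sign of $\omega$, so $\db B_2+B_2\omega$ is negligible too. Finally, $\db\omega=0$ on $V_0\cup V_1$, while on $W$ we have
\[
\db\omega=\db\lambda\wedge\Big(\frac{\db P}{P}-\frac{\db F}{F}\Big).
\]
Hence $\db\omega$ is negligible. Let $v$ be given by Proposition \ref{dbar}. Then $A_1=e^{-v}B_1$ and $A_2=e^vB_2$ have the required properties.

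In case (i), we have $B_j^*=B_j$ and $\omega^*=\omega$, and we replace $v$ by $(v+v^*)/2$. In case (ii), we have $B_1^*=B_2$ and $\omega^*=-\omega$, and we replace $v$ by $(v-v^*)/2$.
\end{proof}

We apply this twice. In both applications, $\beta:[0,1]\to[0,1]$ is a fixed smooth function which vanishes on $[0,1/3]$ and satisfies $\beta(s)+\beta(1-s)=1$.

\begin{lem}\label{coprime}
Let $f\in\E_2(M)$ and assume that $\widehat f=S_1S_2$, where $S_1$ and $S_2$ are coprime in $\C[[x,y]]$.
\begin{itemize}
\item[(i)] If $S_1$ and $S_2$ have real coefficients, then $f=f_1f_2$ with $f_j\in\E_2(M)$ and $\widehat{f_j}\sim S_j$.
\item[(ii)] If $S_2$ is the conjugate of $S_1$, then $f=|q|^2$, where $q$ is a complex-valued germ of class $C^M$ and $\widehat q\sim S_1$.
\end{itemize}
\end{lem}

\begin{proof}
Take $K=\{0\}$ and $P=1$, and let $F$ be an almost holomorphic extension of $f$. Its Taylor series is $\widehat f(z)$. By Borel's theorem, there are smooth germs $Q_j$ on $\C^2$ with Taylor series $S_j(z)$. We may assume that $Q_j^*=Q_j$ in case (i) and that $Q_2=Q_1^*$ in case (ii). By \eqref{lower}, the function
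\[
\lambda=\beta\Big(\frac{|Q_2|^2}{|Q_1|^2+|Q_2|^2}\Big)
\]
is moderate and satisfies \eqref{hyp}. We have $\lambda^*=\lambda$ in case (i) and $\lambda^*=1-\lambda$ in case (ii). It remains to restrict to $\R^2$ the germs given by Proposition \ref{split}.
\end{proof}

\begin{lem}\label{branch}
Assume \eqref{qa}. Let $f\in\E_2(M)$ satisfy $\widehat f\sim\pi^m$, where $m\geq1$ and $\pi$ is a real series which is irreducible in $\C[[x,y]]$. Then $f=ug^m$, where $u$ is a smooth germ with $u(0)\neq0$, and $g$ is an element of $\E_2(M)$ with $\widehat g\sim\pi$, whose zero at the origin is not isolated. If $u(0)>0$, there is a complex-valued germ $a$ of class $C^M$ such that
\[
|a|^2=g^mf\quad\text{and}\quad a=wg^m,
\]
where $w$ is smooth and $w(0)\neq0$.
\end{lem}

\begin{proof}
After a linear change of coordinates, we have $\pi(0,y)\neq0$, so that $\pi$ does not divide $\partial_y\pi$. The Taylor series of $\partial_y^{m-1}f$ is then the product of $\pi$ and a real series prime to $\pi$. Lemma \ref{coprime} provides $g\in\E_2(M)$ with $\widehat g\sim\pi$.

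We may assume that $g$ is a polynomial. This is Tougeron's finite determinacy \cite{To}, whose validity in $\E_2(M)$ is established in \cite{BK}; here is a short argument. Let $I$ be the ideal generated by $\partial_xg$ and $\partial_yg$. Since $\pi$ is reduced, we have $\mx^k\subset I+\mx^{k+1}$ for some $k$, hence $\mx^k\subset I$ by Nakayama's lemma. If $g_0$ is the Taylor polynomial of $g$ of degree $2k+1$, then $g_0-g=\nabla g^{T}R\,\nabla g$ for a matrix $R$ with entries in $\mx^2$. Write
\[
g(\xi+\eta)=g(\xi)+\nabla g(\xi)^T\eta+\eta^TH(\xi,\eta)\eta,
\]
with $H$ of class $C^M$. By the implicit function theorem, the matrix equation $U+U^TH(\xi,U\nabla g)U=R$ has a solution $U(\xi)$ with entries in $\mx^2$. Then $\xi\mapsto\xi+U\nabla g$ is a diffeomorphism of class $C^M$ which transforms $g$ into $g_0$.

The complex germ $\{g=0\}$ is now an irreducible analytic curve, invariant under conjugation. Its normalization has a uniformizing parameter $t$ which is invariant under the induced involution. The curve thus has an injective parametrization $\gamma(t)$ with real coefficients. Its real points correspond to the real values of $t$, and $dg\neq0$ at those with $t\neq0$.

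For $j<m$, the germ $(D^Jf)\circ\gamma$ on the real line is of class $C^M$ and has zero Taylor series. By quasianalyticity, it vanishes. Consequently, $f$ is formally divisible by $g^m$ at every real point near the origin. By the theorem of \L ojasiewicz on division by an analytic function (\cite{Ma}, Chapter VI), we obtain $f=ug^m$ with $u$ smooth. Clearly $u(0)\neq0$.

Assume now that $u(0)>0$. We use Proposition \ref{split} with $K=\R^2$ and $P=g^m$. Let $F$ be an almost holomorphic extension of $f$. Let $Q=Q^*$ be a smooth extension of $\sqrt u$ such that $\db Q$ is flat on $\R^2$, and put $Q_1=Q_2=Q$. The germ $F-PQ^2$ vanishes on $\R^2$ and its $\db$ is flat there, so it is flat on $\R^2$.

To define $\lambda$, recall that the local ring of the curve contains all sufficiently large powers of $t$. There are thus an integer $l$ and holomorphic germs $p_0,p_1$ with real coefficients such that $p_0\circ\gamma=t^l$ and $p_1\circ\gamma=t^{l+1}$. The real-analytic function $\mu=\im(p_1\overline{p_0})$ on $\C^2$ satisfies
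\[
\mu(\bar z)=-\mu(z)\quad\text{and}\quad\mu(\gamma(t))=|t|^{2l}\im t.
\]
All the common zeros of $\mu$ and $g$ are therefore real. The \L ojasiewicz inequality gives $\mu^2+|g|^2\geq c|\im z|^k$ for suitable $c$ and $k$. It follows that
\[
\lambda=\beta\Big(\frac12+\frac{\mu}{2\sqrt{\mu^2+|g|^2}}\Big)
\]
is moderate, and we have $\lambda^*=1-\lambda$. On the support of $\lambda(1-\lambda)$, we have $9\mu^2\leq\mu^2+|g|^2$, hence $|g|^2\geq\frac89c|\im z|^k$. Since $Q(0)\neq0$, condition \eqref{hyp} holds. By Proposition \ref{split} (ii), the restriction $a$ of $A_1$ to $\R^2$ satisfies $|a|^2=g^mf$ and $a=e^{-v}\sqrt u\,g^m$.
\end{proof}

\subsection{Nonnegative germs}
We are now in a position to prove the local two squares theorem.

\begin{thm}\label{main}
Assume that $\E_2(M)$ is quasianalytic and stable under derivation, and let $f$ be a nonzero, nonnegative element of $\E_2(M)$. Then there are $a,b,d\in\E_2(M)$ such that
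\[
d^2f=a^2+b^2,
\]
where $d$ vanishes only at zeros of $f$, and $a/d$, $b/d$ extend to smooth germs.
\end{thm}

\begin{proof}
If an irreducible series $\pi\in\C[[x,y]]$ has conjugate $e\pi$ with $e$ a unit, then $\sqrt e\,\pi$ is real. Unique factorization in $\C[[x,y]]$ therefore gives
\[
\widehat f=\pm S\overline S\,\pi_1^{m_1}\cdots\pi_s^{m_s},
\]
where $S$ is prime to its conjugate $\overline S$, and the $\pi_j$ are real, pairwise coprime, irreducible over $\C$ and prime to $S$. Applying Lemma \ref{coprime} repeatedly, we get
\[
f=\pm|q|^2f_1\cdots f_s,
\]
with $q$ of class $C^M$, $\widehat q\sim S$, $f_j\in\E_2(M)$ and $\widehat{f_j}\sim\pi_j^{m_j}$. By Lemma \ref{branch}, we have $f_j=u_jg_j^{m_j}$. Changing signs if necessary, we may assume that $u_j(0)>0$.

By \eqref{lower}, the following holds at every real point other than the origin in a small neighborhood:
\begin{equation}\label{punct}
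q\neq0,\quad\text{at most one } g_j \text{ vanishes},\quad\text{and } dg_j\neq0 \text{ if } g_j=0.
\end{equation}
Each $g_j$ has zeros among these points, and it changes sign there. As $f\geq0$, we conclude that $m_j=2k_j$ is even, and then that the sign in front of $|q|^2$ is positive. Let $a_j=w_jg_j^{m_j}$ be the germ associated with $f_j$ by Lemma \ref{branch}, and put
\[
d=g_1^{k_1}\cdots g_s^{k_s},\qquad a+ib=q\,a_1\cdots a_s.
\]
Then $a^2+b^2=d^2f$, and
\begin{equation}\label{shape}
a+ib=wqd^2,\qquad f=u|q|^2d^2,
\end{equation}
where $w=w_1\cdots w_s$ and $u=u_1\cdots u_s$ are smooth and do not vanish. The remaining assertions follow from \eqref{shape}.
\end{proof}

\begin{rem}
The number of squares is optimal, since $x^2+y^2$ is not a square in the fraction field of $\R[[x,y]]$. The fraction field of $\E_2(M)$ thus has Pythagoras number $2$.
\end{rem}

\begin{rem}\label{noeth}
Suppose that $\E_2(M)$ is noetherian. Since $a/d$ is smooth, $a$ belongs to $(d)+\mx^k$ for every $k$, hence to $(d)$ by Krull's theorem. The same is true of $b$, so $f$ is a sum of two squares in $\E_2(M)$. By \cite{BK}, this applies to the sequences $M_j=(\log(j+e))^{\alpha j}$ with $0<\alpha\leq1$.
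\end{rem}

\subsection{A counter-example}
The conclusion of Remark \ref{noeth} fails for some classes, however many squares are used.

\begin{thm}\label{counter}
There are a quasianalytic ring $\E_2(M)$, stable under derivation, and a nonnegative element of $\E_2(M)$ which is not a finite sum of squares in $\E_2(M)$.
\end{thm}

We work with the cusp $g=y^2-x^3$ and with the auxiliary sequence $N_j=2^{j(j+1)/2}$, which satisfies \eqref{der} but not \eqref{qa}. The effect of non-real points of a curve lying close to $\R^2$ was identified in \cite{Th1}, and sequences such as $N$ were shown in \cite{Th3} to obstruct the extraction of square roots. The passage to a quasianalytic class, by means of polynomial approximations of cutoff functions and of a staircase sequence, follows the method of \cite{BK}.

For a smooth function $\varphi$ on $[-1,1]^2$ and an integer $\nu\geq1$, put
\[
\|\varphi\|_N=\sup_J\,\sup_{[-1,1]^2}\frac{|D^J\varphi|}{j!N_j},\qquad
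\ell_\nu(\varphi)=\sum_{j<3\nu}\frac{\partial_y^j\varphi(-4^{-\nu},0)}{j!}\,(i8^{-\nu})^j.
\]
Each $\ell_\nu$ is continuous for this norm. The point $z_\nu=(-4^{-\nu},i8^{-\nu})$ lies on the complex cusp, so $\ell_\nu$ vanishes on the polynomial multiples of $g$ of degree less than $3\nu$.

\begin{lem}\label{obstr}
If $f$ is a finite sum of squares in $\E_2(N)$ and vanishes on the real cusp, then $|\ell_\nu(f)|\leq2^{-4\nu^2+O(\nu)}$.
\end{lem}

\begin{proof}
Write $f=\sum a_l^2$ and let $A_l$ be an extension of $a_l$ which is almost holomorphic with respect to $N$. The function $A_l(t^2,t^3)$ vanishes for real $t$, and it satisfies the hypothesis of Lemma \ref{taylor} with $p=2$. Taking $k=2\nu$ and $t=-i2^{-\nu}$, we find $|A_l(z_\nu)|\leq2^{-2\nu^2+O(\nu)}$. The almost holomorphic extension $F=\sum A_l^2$ of $f$ thus satisfies $|F(z_\nu)|\leq2^{-4\nu^2+O(\nu)}$. Now apply Lemma \ref{taylor} to $t\mapsto F(-4^{-\nu},t)$, with $p=1$ and $k=3\nu$. This gives
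\[
|F(z_\nu)-\ell_\nu(f)|\leq C^{3\nu+1}8^{-3\nu^2}N_{3\nu}=2^{-9\nu^2/2+O(\nu)}.\qedhere
\]
\end{proof}

\begin{lem}\label{block}
Let $\varepsilon>0$. For every sufficiently large $\nu$, there is a real polynomial $Q$ such that $|Q|\leq\varepsilon$ on $[-1,1]^2$, $\|g^2Q\|_N\leq\varepsilon$ and $|\ell_\nu(g^2Q)|\geq\frac122^{-3\nu^2}$.
\end{lem}

\begin{proof}
Let $\psi$ be a real function equal to $1$ near the origin, supported in the disc of radius $1/2$, and satisfying the Gevrey estimates $|D^J\psi|\leq C^{j+1}j!^2$. Put $\psi_\nu=2^{-3\nu^2}\psi(4^\nu x+1,4^\nu y)$. Then $\ell_\nu(\psi_\nu)=2^{-3\nu^2}$. Since $C^{j+1}j!\leq C'2^{j^2/10}$, we have
\[
\|\psi_\nu\|_N\leq C'2^{-3\nu^2}\sup_j2^{2\nu j-2j^2/5}\leq C'2^{-\nu^2/2}.
\]
On the support of $\psi_\nu$ we have $g\geq64^{-\nu}/8$, so $\psi_\nu/g^2$ tends to $0$ uniformly.

For fixed $\nu$, the compactly supported Gevrey function $\psi_\nu/g^2$ is a limit of polynomials for $\|\cdot\|_N$. Indeed, its convolutions with Gaussian approximate identities converge to it in every $C^k$ norm and satisfy common Gevrey estimates, so they converge for $\|\cdot\|_N$. They are entire, hence limits of their Taylor polynomials for the same norm, by Cauchy's inequalities. Multiplication by $g^2$ is continuous for $\|\cdot\|_N$, and it suffices to take $Q$ close enough to $\psi_\nu/g^2$.
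\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We define $M$ through nondecreasing quotients $m_j=M_j/M_{j-1}$ with $1\leq m_j\leq2^j$. This ensures \eqref{der}, and also that $M_j/N_j$ is nonincreasing. Start with $K_0=0$. Suppose that the $m_j$ have been defined for $j\leq K_{n-1}$, together with integers $\nu_l$ and polynomials $Q_l$ for $1\leq l<n$. Put $c_n=M_{K_{n-1}}/N_{K_{n-1}}$. By Lemma \ref{block}, we can choose $\nu_n$ and $Q_n$ so that $3\nu_n$ exceeds $\max(n,6)$ and the degrees of the earlier $g^2Q_l$, and so that
\begin{gather*}
|Q_n|\leq2^{-n}\text{ on }[-1,1]^2,\qquad\|g^2Q_n\|_N\leq2^{-n}c_n,\\
|\ell_{\nu_n}(g^2Q_n)|\geq\tfrac122^{-3\nu_n^2},\qquad|\ell_{\nu_l}(g^2Q_n)|\leq2^{-n-2}2^{-3\nu_l^2}\ \text{ for } l<n.
\end{gather*}
Take $K_n'$ larger than $K_{n-1}$ and than the degree of $g^2Q_n$. Put $m_j=2^j$ for $K_{n-1}<j\leq K_n'$, and $m_j=2^{K_n'}$ for $K_n'<j\leq K_n$. Here $K_n$ is chosen so that the sum of $1/(jm_j)$ over the latter range is at least $1$.

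The resulting sequence satisfies \eqref{qa}. Since $M_j\geq c_nN_j$ for $j\leq K_n'$, we have $|D^J(g^2Q_n)|\leq2^{-n}j!M_j$ on $[-1,1]^2$ for all $J$. Hence
\[
f=g^2\Big(1+\sum_{n\geq1}Q_n\Big)
\]
is a nonnegative element of $\E_2(M)$ which vanishes on the real cusp. The functional $\ell_{\nu_n}$ annihilates $g^2$ and the $g^2Q_l$ with $l<n$. Therefore $|\ell_{\nu_n}(f)|\geq\frac142^{-3\nu_n^2}$ for every $n$. By Lemma \ref{obstr}, $f$ is not a sum of squares in $\E_2(N)$, which contains $\E_2(M)$.
\end{proof}

\section{The Global Case}\label{global}

\subsection{Cousin problems}
Let $\mathcal C$ be the sheaf of complex-valued functions of class $C^M$ on $\R^2$, and let $\mathcal C^\times$ be the sheaf of its invertible elements.

\begin{prop}\label{cousin}
We have $H^1(\R^2,\mathcal C)=0$ and $H^1(\R^2,\mathcal C^\times)=0$.
\end{prop}

\begin{proof}
We first show that Proposition \ref{dbar} holds on neighborhoods of $\R^2$. Let $\omega$ be a smooth $(0,1)$-form on such a neighborhood, with $\db\omega$ negligible. Near $\R^2$, write $\db\omega$ as a sum of negligible forms $\alpha^{(k)}d\bar z_1\wedge d\bar z_2$, compactly supported in unit balls with real centers $\xi_k$ tending to infinity.

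For each $k$, perform a real rotation which makes both coordinates of $\xi_k$ equal to $|\xi_k|/\sqrt2$, and construct a form $\theta_k$ as in \eqref{eta}. Its coefficient $\beta_j$ vanishes unless $z_j$ is within distance $1$ of $|\xi_k|/\sqrt2$. Thus $\theta_k$ vanishes on the ball $|z|<|\xi_k|/\sqrt2-1$. The sum $\theta=\sum\theta_k$ is locally finite, hence negligible, and $\omega-\theta$ is $\db$-closed near $\R^2$. Since $\R^2$ has a basis of Stein neighborhoods in $\C^2$ (see \cite{Ca}), we get $\omega-\theta=\db v$ near $\R^2$, as claimed.

Now let $\mathcal S^q$ be the sheaf on $\R^2$ of germs of smooth $(0,q)$-forms on $\C^2$, modulo the negligible ones. These sheaves are fine. Let $\mathcal Z$ be the kernel of $\db:\mathcal S^1\to\mathcal S^2$. By Propositions \ref{dynkin} and \ref{dbar}, the sequence
\[
0\longrightarrow\mathcal C\longrightarrow\mathcal S^0\longrightarrow\mathcal Z\longrightarrow0
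\]
is exact. A partition of unity shows that any global section of $\mathcal Z$ is represented by a form $\omega$ as above, so it comes from a global section of $\mathcal S^0$. Hence $H^1(\R^2,\mathcal C)=0$. The second assertion follows from the exponential sequence, since $H^2(\R^2,\mathbb Z)=0$.
\end{proof}

\subsection{Nonnegative functions on the plane}
The global counterpart of Theorem \ref{main} reads as follows.

\begin{thm}\label{main2}
Assume that $M$ satisfies \eqref{der} and \eqref{qa}. Let $f$ be a nonnegative function of class $C^M$ on $\R^2$, not identically zero. Then there are real functions $a,b,d$ of class $C^M$ on $\R^2$ such that
\[
d^2f=a^2+b^2,
\]
where $d$ vanishes only at zeros of $f$, and $a/d$, $b/d$ extend to smooth functions. If $\E_2(M)$ is noetherian, one can take $d=1$.
\end{thm}

\begin{proof}
By quasianalyticity, the germ of $f$ is nonzero at every point. Call a point \emph{ordinary} if, near this point, $f=e\tau^{2k}$, where $k\geq0$, the functions $e$ and $\tau$ are of class $C^M$, $e>0$, and $\tau$ is a submersion vanishing at the point. Then $2k$ is the order of $f$ at the point, and $\tau^k$ is determined up to a unit of class $C^M$. By \eqref{punct}, \eqref{shape} and stability under division by a coordinate, every point has a punctured neighborhood made of ordinary points. The other points therefore form a closed discrete set $\Sigma$.

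Cover $\R^2$ by small open sets $U_i$, each point of $\Sigma$ lying in only one of them, and choose on $U_i$ functions $d_i$ and $A_i$ of class $C^M$ with $d_i^2f=|A_i|^2$, as follows. Near a point of $\Sigma$, take the germs $d$ and $a+ib$ constructed in the proof of Theorem \ref{main}. Near an ordinary point, take $d_i=\tau^k$ and $A_i=\sqrt e\,\tau^{2k}$.

In both cases, at every ordinary point of $U_i$, the germs of $d_i$ and $A_i$ are products of $\tau^k$ and $\tau^{2k}$, respectively, by nonvanishing smooth germs; here $\tau$ and $k$ are those attached to that point. In the first case, this follows again from \eqref{punct} and \eqref{shape}. These nonvanishing factors are of class $C^M$, by division by a coordinate. Consequently, $d_i/d_j$ and $A_i/A_j$ define cocycles with values in $\mathcal C^\times$.

By Proposition \ref{cousin}, there are complex-valued functions $G$ and $A$ of class $C^M$ on $\R^2$ such that $G/d_i$ and $A/A_i$ are sections of $\mathcal C^\times$ on $U_i$. We then have $|G|^2f=\rho|A|^2$, where $\rho$ is a positive function of class $C^M$. Put
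\[
d=|G|^2,\qquad a+ib=\sqrt\rho\,A\overline G.
\]
Then $d^2f=a^2+b^2$. The zeros of $d$ are those of the $d_i$, hence they are zeros of $f$. On $U_i$, the quotient $(a+ib)/d$ is a unit multiple of $A_i/d_i$, so it is smooth. If $\E_2(M)$ is noetherian, the argument of Remark \ref{noeth} shows that this quotient is of class $C^M$ at every point.
\end{proof}

\subsection{Two questions}
The proof of Lemma \ref{obstr} exploits the fact that $h_N(Ct)^2$ is much smaller than $h_N(t)$, whatever the constant $C$. This cannot happen for a sequence of \emph{moderate growth}, that is, one satisfying $M_{j+k}\leq C^{j+k}M_jM_k$. On the other hand, the non-noetherian classes of \cite{BK} include classes of moderate growth, to which Remark \ref{noeth} does not apply.

Dimension two enters our proof in two essential places. Coprime formal factors have an isolated common zero, which gives \eqref{lower}. Moreover, the real points of a real branch divide its complexification into two conjugate halves, which provides the function $\lambda$ of Lemma \ref{branch}. In higher dimension, the non-real points of an irreducible real hypersurface usually form a connected set, and no such function exists. We are thus left with the following.

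\begin{prob}
Let $M$ satisfy \eqref{der} and \eqref{qa}. If $M$ has moderate growth, is every nonnegative element of $\E_2(M)$ a sum of squares in $\E_2(M)$? For arbitrary $M$ and $n\geq3$, is every nonnegative element of $\E_n(M)$ a sum of squares in the fraction field?
\end{prob}

\end{document}
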